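# A sharp threshold for the local density approximation in trapped spin-imbalanced unitary Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density approximation (LDA) is known to fail for polarized Fermi superfluids in elongated traps, but the dependence of this failure on atom number $N$, aspect ratio $\alpha$ and polarization $P$ has been accessible only through numerics and heuristic estimates. We determine it for the global minimizers of the zero-range Bogoliubov–de Gennes functional at unitarity, with no ansatz for the pair field. The control parameter is $\lambda=P(N/\alpha)^{5/9}$. We prove that the spin density obeys the LDA whenever $\lambda\to\infty$, uniformly in $\alpha$ and even if $P\to0$. If $\lambda\to0$ in a long trap, the excess atoms collect in two horns at the tips of the cloud, however large $N/\alpha$ is. Above an explicit floor, the relative width of the horns is of order $\lambda^{6/11}$.

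*Keywords:* Fermi gas, spin imbalance, local density approximation

## 1. Introduction

Bulk properties of polarized Fermi gases are inferred from trapped clouds through the LDA. In a harmonic trap the LDA forces the doubly integrated spin density $n_{1D}(z)$ to be nonincreasing in $|z|$ [1]. The Rice experiment instead found two horns [2], while the MIT experiment, with more atoms in a rounder trap, agreed with the LDA [3]. The horns have been modelled by a surface tension [4] and derived on the BEC side [5].

Baksmaty, Lu, Bolech and Pu [6] solved the Bogoliubov–de Gennes (BdG) equations numerically for up to $10^5$ atoms. They concluded that the LDA becomes accurate at large $N$ in a given trap, and that elongation and small polarization work against it. Sensarma et al. [7] proposed a quantitative criterion: the Zeeman field should greatly exceed the radial trap frequency. At small $P$ this reads $P\gg(\alpha/N)^{5/6}$. For a single excess atom, Son [8] argued by dimensional analysis that the relevant energy is $|\nabla V|^{2/3}$ at the edge of the cloud, so that the atom prefers the poles. Beane, Orlando and Reffert [9] developed this picture in a probe approximation and in effective field theory.

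Here we treat a many-atom imbalance with full self-consistency and prove that the threshold in long traps is

$$P\sim(\alpha/N)^{5/9}.$$

Above it, the conclusion of [6] for the spin density becomes a theorem, uniform in all three parameters. Below it the LDA fails, so the criterion of [7] is not sufficient. Son's edge scale is the physical idea behind our estimates.

Section 2 sets up the theory and two tools. Section 3 derives the polarization law and the horns, and Section 4 proves the LDA for large $\lambda$. Section 5 concludes.

## 2. The Bogoliubov–de Gennes treatment

### 2.1 Formulation

We set $\hbar$, the atomic mass and the axial frequency to one, so that $V=(\alpha^2\rho^2+z^2)/2$ with $\alpha\ge1$. The chemical potentials are $\mu\pm h$. Put $\nu=\mu-V$, $T=-\nabla^2/2$, $\xi=T-\nu$ and

$$H_\Delta=\begin{pmatrix}\xi&\Delta\\ \bar\Delta&-\xi\end{pmatrix}.$$

As in [6], there is no Hartree term and the temperature is zero. With $\Pi=1(|H_\Delta|\le h)$, the spin density and the imbalance are

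$$m(x)=\tfrac12\operatorname{tr}\Pi(x,x),\qquad M=\int m=NP .$$

We assume that $0<h\le\mu$ and that $\mu/\alpha$ exceeds a large absolute constant. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ are absolute.

The local energy scale is

$$\varepsilon=(\nu^6+|\nabla V|^4+\alpha^6)^{1/6}\asymp|\nu|+|\nabla V|^{2/3}+\alpha .$$

Differentiation gives $|\nabla\varepsilon|\lesssim\varepsilon^{3/2}$ and $|\nabla^2\varepsilon|\lesssim\varepsilon^2$. The unitary theory is scale invariant, so we may work in units where $\varepsilon(x)=1$ at a chosen point. Then $\varepsilon(y)\lesssim(1+r)^2$, where $r=|x-y|$ throughout.

### 2.2 Regularizing the BdG equations

Let $g_\omega=(\xi-i\omega)^{-1}$. The free kernel is $Y_\omega=e^{-\sqrt{-2i\omega}\,r}/2\pi r$, and

$$t_\omega:=\|Y_\omega\|^2=\frac1{2\pi\sqrt{|\omega|}},\qquad \int|Y_\omega|^2d\omega=c_0r^{-4}.$$

At unitarity the inverse bare coupling has magnitude $\int t_\omega\,d\omega/2\pi$. Subtracting the divergence frequency by frequency gives

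$$\Omega_0[\Delta]=\int\frac{d\omega}{2\pi}\big(t_\omega\|\Delta\|^2-\ell_\omega[\Delta]\big),\qquad \ell_\omega=\ln|\det(1+g_\omega\Delta g_\omega^*\bar\Delta)|,$$

$$\Omega_h[\Delta]=\Omega_0[\Delta]-\tfrac12\operatorname{Tr}(h-|H_\Delta|)_+ .$$

The grand potential is $\Omega_h-2\operatorname{Tr}\xi_-$, and its stationarity condition is the regularized gap equation. A *ground state* is a minimizer of $\Omega_h$ over all complex $\Delta\in L^2\cap L^{5/2}$. Section 3.1 shows that the integral is well defined in $(-\infty,\infty]$ and that ground states exist.

### 2.3 Special features

The pair field enters $\sigma_zH_\Delta$ as an anti-Hermitian term. In particular $\operatorname{Re}\langle\sigma_z\psi,H_\Delta\psi\rangle=\langle\psi,\xi\psi\rangle$, so

$$\Pi\xi\Pi\le h\Pi,\qquad \operatorname{Tr}\Pi\le2\operatorname{Tr}1(\xi\le h).\tag{1}$$

The same fact makes the estimates of Kato and of Combes and Thomas [10] uniform in $\Delta$. Write $G_E=(H_\Delta-E)^{-1}$ and $F_\omega(x)=G_{i\omega}(x,x)_{12}$, so that $\delta\ell_\omega=2\operatorname{Re}\int F_\omega\,\delta\bar\Delta$. Let $\Delta^\sharp(x)^2$ be the largest average of $1+|\Delta|^2$ over balls $B(x,r)$ with $r\le1$.

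**Lemma 1.** *Let $|\operatorname{Re}E|\le K$, and let $|\nu|\le K$ on $B(x,d)$ with $d\ge1$. Put $\omega=|\operatorname{Im}E|$, $\beta=\min(\omega,\sqrt\omega)$ and $C_\omega=C(1+\omega^{-C})$. For $r\le d/2$, with constants depending only on $K$:*

*(a) $\|G_E(\cdot,x)\|^2\le C_\omega\omega^{-1/2}$ and $|G_E(y,x)|\le C_\omega e^{-c\beta r}/r$.*

*(b) Changing $\Delta$ and $\nu$ outside $B(x,d)$ changes $G_E(y,x)$ by at most $C_\omega e^{-c\beta d}$.*

*(c) For $\omega\ge1$ and $r\le1/2$, the kernel $G_{i\omega}(y,x)$ differs from $\operatorname{diag}(Y_\omega,-\bar Y_\omega)$ by at most $C\Delta^\sharp(x)\omega^{-1/2}$. Moreover,*

$$\Big|F_\omega(x)-\int_{r<1}|Y_\omega|^2\Delta\,dy\Big|\lesssim\min\big(\Delta^\sharp\omega^{-1/2},\ (\Delta^\sharp)^2\omega^{-3/2}\big).$$

*Proof.* Suppose first that $|\nu|\le K$ everywhere and $(H_\Delta-E)u=f$. Kato's inequality gives $T|u|\le2K|u|+|f|$. Pair the equation with $\chi^2\sigma_zu$ and take the real part, then with $\chi^2u$ and take the imaginary part:

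$$\|\nabla(\chi u)\|^2\le4K\|\chi u\|^2+\|u\nabla\chi\|^2+2\|\chi u\|\|\chi f\|,$$

$$\omega\|\chi u\|^2\le\|u\nabla\chi\|\|\nabla(\chi u)\|+\|\chi u\|\|\chi f\| .$$

For $\chi=e^{c\beta r}$ these imply $\|\chi G_E\chi^{-1}\|\le3/\omega$.

Let $\tilde G$ be the inverse of $H_\Delta$ with $\nu$ replaced by $-1-\omega$. Kato's inequality gives $|\tilde G(y,x)|\le e^{-\sqrt{2+2\omega}\,r}/2\pi r$. Put $U=\sigma_z(\nu+1+\omega)+E$. The identity $G_E=\tilde G+G_EU\tilde G$ bounds $\|\chi G_E(\cdot,x)\|$, and $G_E=\tilde G+\tilde GUG_E$ then gives the pointwise bound in (a).

In general, let $G'$ belong to the fields truncated to $B(x,d)$. Take a cutoff $\chi$ supported in this ball and equal to one on $B(x,3d/4)$. Then

$$(\chi G'-G_E)(\cdot,x)=G_E[H_\Delta,\chi]G'(\cdot,x)$$

has norm at most $C_\omega e^{-c\beta d}$. It solves the homogeneous equation in $B(x,3d/4)$, so its modulus is a subsolution and obeys the same bound pointwise. This proves (b), and (a) in general.

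For (c), use (b) to truncate to $B(x,1)$, and expand once about the free resolvent. By (a) and Cauchy–Schwarz, the correction $G^{(1)}(y,x)$ is $O(\Delta^\sharp\omega^{-1/2})$. The same expansion gives

$$F_\omega-\int|Y_\omega|^2\Delta=\int Y_\omega\big(\nu G^{(1)}_{12}-\Delta G^{(1)}_{22}\big).$$

Estimate $G^{(1)}$ either by this bound or by (a). ∎

Apply (a) in units where $e+\varepsilon(x)=1$, together with $1(|H_\Delta|\le1)\le2(H_\Delta^2+1)^{-1}$. For every pair field and every $e>0$,

$$\operatorname{tr}1(|H_\Delta|\le e)(x,x)\lesssim(e+\varepsilon(x))^{3/2}.\tag{2}$$

For the second tool, write $\mathcal M=\sigma_x(H_\Delta-i\omega)=\mathcal K+\operatorname{diag}(\bar\Delta,\Delta)$. The operator $\mathcal K$ is off-diagonal and anti-Hermitian. For $\Delta\ge0$ it follows that

$$\operatorname{Re}\mathcal M^{-1}=\mathcal M^{-1}\Delta\mathcal M^{-*}=\mathcal M^{-*}\Delta\mathcal M^{-1}\le|\omega|^{-1},\qquad F_\omega(x)=\|\Delta^{1/2}\mathcal M^{-1}\delta_x\|^2,\tag{3}$$

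where $\delta_x$ lies in the first component.

**Lemma 2.** *Let $\Delta_1\ge0$ and let $w$ be a bounded complex function. Put $W=\operatorname{diag}(\bar w,w)$, $S=\Delta_1^{1/2}\mathcal M_1^{-1}\Delta_1^{1/2}$, $X=1+(W-1)S$ and $\varphi(s)=s-1-\ln s\ge0$. Then*

$$\ell_\omega[w\Delta_1]=\ell_\omega[\Delta_1]+\int(|w|^2-1)\Delta_1F_\omega[\Delta_1]-\tfrac12\operatorname{Tr}\varphi(X^*X).$$

*Proof.* The operator $A=\Delta_1^{1/2}\mathcal K^{-1}\Delta_1^{1/2}$ is Hilbert–Schmidt, off-diagonal and anti-Hermitian. We have $S=A(1+A)^{-1}$ and $\ell_\omega[w\Delta_1]=\ln|\det_2(1+WA)|$. Put $Z=X-1$. Since $1+WA=X(1+A)$, the product rule for regularized determinants [11] gives

$$\ell_\omega[w\Delta_1]-\ell_\omega[\Delta_1]=\ln|{\det}_2X|-\operatorname{Re}\operatorname{Tr}ZA .$$

The operator $Q=SS^*=\operatorname{Re}S=-A^2/(1-A^2)$ is block diagonal, and each block has density $\Delta_1F_\omega$. From $SA=-Q+QA$ we get $-\operatorname{Tr}ZA=\operatorname{Tr}(W-1)Q$. Finally,

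$$2\ln|{\det}_2X|=\operatorname{Tr}Z^*Z-\operatorname{Tr}\varphi(X^*X),\qquad \operatorname{Tr}Z^*Z=\operatorname{Tr}|W-1|^2Q .$$

Adding the terms proves the identity. ∎

Taking $|w|=1$ gives $\Omega_0[\Delta]\ge\Omega_0[|\Delta|]$, a mean-field relative of spin-reflection positivity [12]. The lemma also expresses convexity in $|\Delta|^2$, which has translation-invariant analogues [13]. What we need most is the exact remainder.

### 2.4 Validity of the BdG

Our theorems concern BdG theory, not the exact many-body problem. They apply to grand-canonical global minimizers, with $N$ and $P$ read off from the minimizer. Metastable solutions such as those discussed in [6] are not covered. No symmetry of $\Delta$ and no bulk phase diagram is assumed, so Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) states are allowed.

## 3. Results at finite $\lambda$

### 3.1 Balanced gas

We first bound the self-consistent gap at $h=0$ from both sides.

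**Lemma 3.** *There is a constant $C_0$ such that*

$$\Omega_0[\Delta]\ge\Omega_0[\min(|\Delta|,C_0\varepsilon)]+c\int(|\Delta|-C_0\varepsilon)_+^{5/2}.$$

*Proof.* Consider a field $0\le\Delta\le\tau\varepsilon$ and a point where $\Delta(x)=\tau\varepsilon(x)$. We claim that for $\tau\ge C_0$

$$\int\big(t_\omega-F_\omega(x)/\Delta(x)\big)d\omega\ge c\sqrt{\Delta(x)},\tag{4}$$

and that the negative part of the integrand contributes $O(\sqrt{\Delta(x)})$.

Take units $\varepsilon(x)=1$. We have $\Delta^{1/2}\mathcal M^{-1}\mathcal Ku=(1+A)^{-1}\Delta^{1/2}u$, and $(1+A)^{-1}$ is a contraction. By (3), any splitting $\delta_x=\mathcal Ku+f$ therefore gives

$$F_\omega(x)^{1/2}\le\|\Delta^{1/2}u\|+\langle f,\operatorname{Re}\mathcal M^{-1}f\rangle^{1/2}.\tag{5}$$

Let $u_\omega$ solve $\mathcal Ku=\delta_x$ with $\nu$ frozen at $\nu(x)$. Then

$$|u_\omega|=\frac{e^{-qr}}{2\pi r},\qquad\|u_\omega\|^2=\frac1{2\pi q},\qquad q^2=\sqrt{\nu(x)^2+\omega^2}-\nu(x).\tag{6}$$

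For $|\omega|\ge1$ take $u=u_\omega$. Since $|u_\omega|$ is radial, the linear Taylor term of $\varepsilon$ drops out and $\|\Delta^{1/2}u\|^2\le\tau t_\omega(1+C/|\omega|)$. Also $|f|=|\nu-\nu(x)||u|$, so $\|f\|^2\lesssim t_\omega/|\omega|$. Thus $F_\omega/\tau\le t_\omega(1+C/|\omega|)$.

For $|\omega|\le\Lambda$, with $\Lambda\ge1$, take instead $u=u_{b\Lambda}$ with a constant $b>1$. Then $f=f'+(b\Lambda-\omega)f''$, where $f'$ and $f''$ are independent of $\omega$ and have squared norms $O(t_{b\Lambda})$. The operator $\int_{-\Lambda}^\Lambda\mathcal M^{-1}d\omega=2\arctan(\Lambda/H_\Delta)\sigma_x$ has norm at most $\pi$. So (5) yields

$$\int_{-\Lambda}^{\Lambda}\frac{F_\omega}{\tau}d\omega\lesssim\sqrt\Lambda\,\big(b^{-1/2}+b^{3/2}\Lambda/\tau\big).$$

On the other hand, $\int_{-\Lambda}^\Lambda t_\omega\,d\omega=2\sqrt\Lambda/\pi$. Choosing $b$ large and then $\Lambda$ a small multiple of $\tau$ proves (4).

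For general $\Delta$, let $\Delta_{(n)}=\min(|\Delta|,2^nC_0\varepsilon)$. Apply Lemma 2 with reference $\Delta_{(n)}$ and $w=\Delta_{(n+1)}/\Delta_{(n)}$. Wherever $w\ne1$, (4) applies. Summing over $n$,

$$\Omega_0[|\Delta|]-\Omega_0[\Delta_{(0)}]\ge c\sum_n\int\big(\Delta_{(n+1)}^2-\Delta_{(n)}^2\big)\Delta_{(n)}^{1/2}\gtrsim\int(|\Delta|-C_0\varepsilon)_+^{5/2}.$$

The sum and the frequency integral may be exchanged because $\Delta\in L^{5/2}$. ∎

**Existence.** For $\Delta\ge0$ we have $\ell_\omega=\operatorname{Tr}\ln(1+B^*B)$ with $B=\Delta^{1/2}g_\omega\Delta^{1/2}$. Let $\Lambda$ be a large multiple of $\mu$.

For $|\omega|>\Lambda$ use $\ell_\omega\le\int\Delta(x)^2\|g_\omega\delta_x\|^2dx$. Since $|\nabla V(x)|\lesssim\alpha q$ there, the resolvent identity gives $\|g_\omega\delta_x\|\le(1+C\alpha/|\omega|)\|u_\omega\|$. By (6), $\|g_\omega\delta_x\|^2$ is at most $t_\omega(1+C\mu/|\omega|)$. It is at most $0.9\,t_\omega$ when $|\omega|\le-\nu(x)$.

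For $|\omega|\le\Lambda$, split off the $O(e^3/\alpha^2)$ levels of $\xi$ below a large multiple $e$ of $\Lambda$. On the remaining levels $|g_\omega|\lesssim(T+e)^{-1}$, so

$$\ell_\omega\lesssim e^{-1/2}\|\Delta\|^2+e^3\alpha^{-2}\ln(1+\|B\|^2).$$

These bounds give the integrand of $\Omega_0$ an integrable minorant, uniformly on bounded subsets of $L^2$. If $\Delta\le C_0\varepsilon\lesssim\xi+2\mu$, then $\|B\|\lesssim1+\mu/|\omega|$, and integration gives

$$\Omega_0[\Delta]\ge c\int\sqrt\varepsilon\,\Delta^2-C\mu^4/\alpha^2.\tag{7}$$

By (1), (7) and Lemma 3, minimizing sequences of $\Omega_h$ are bounded in $L^2\cap L^{5/2}$. The same splitting shows that $\Delta\mapsto|g_\omega|^{1/2}\Delta|g_\omega|^{1/2}$ is compact from $L^2$ to the Hilbert–Schmidt class. Hence $\ell_\omega$ and the eigenvalues of $H_\Delta$ are weakly continuous, and Fatou's lemma gives a minimizer.

Fix a minimizer $\Delta_0\ge0$ of $\Omega_0$. Lemma 3 shows that $\Delta_0\le C_0\varepsilon$.

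**Lemma 4.** *Almost everywhere, $\Delta_0\ge c\nu-C\alpha$.*

*Proof. Step 1: a Harnack inequality.* Take units $\varepsilon(x_0)=1$, and let $0\le\Delta\lesssim\varepsilon$. In (3), discard the frequencies $|\omega|<1$ and the distances $r>\delta$, and use Lemma 1(c) on the rest. For $x\in B(x_0,1)$ this bounds $\int F_\omega\,d\omega$ from below by convolution of $\Delta$ with

$$k(r)=(c_0r^{-4}-Cr^{-2})1(r<\delta).$$

Fix $\delta$ so small that $k\ge1$ for $r<\delta$, and write $L_ku(x)=\int k(r)(u(x)-u(y))dy$. The function $c_0r^{-4}-k$ is integrable. For smooth $\eta\ge0$ supported in $B(x_0,1)$ and small $s\geq0$, we therefore have

$$\pi\frac d{ds}\Omega_0[\Delta_0+s\eta]\le\langle\eta,(L_k+C_1)(\Delta_0+s\eta)\rangle.\tag{8}$$

Minimality implies $(L_k+C_1)\Delta_0\ge0$ as a distribution. With $k'=k-1(r<\delta)\ge0$, it follows that on $B(x_0,\delta/2)$

$$(L_{k'}+C)\Delta_0\ge a:=\int_{B(x_0,\delta/2)}\Delta_0 .$$

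Let $\eta_0$ be a bump supported in this ball and equal to one on $B(x_0,\delta/4)$. It satisfies $(L_{k'}+C)\eta_0\le C'$. After mollification, $\Delta_0-a\eta_0/C'$ cannot have a negative minimum. Hence

$$\operatorname*{ess\,inf}_{B(x_0,\delta/4)}\Delta_0\ge c\int_{B(x_0,\delta/2)}\Delta_0.\tag{9}$$

*Step 2: the Cooper instability.* If the lemma fails, there are traps and Lebesgue points $x_n$ with $\nu(x_n)/\alpha\to\infty$ and $\Delta_0(x_n)/\nu(x_n)\to0$. Centre at $x_n$ and take units $\varepsilon(x_n)=1$. Along a subsequence, $\nu$ converges locally uniformly to a nonzero affine function that is nonnegative at the origin. Chaining (9) shows that $\Delta_0\to0$ in $L^1_{\rm loc}$.

If the limit has a nonzero gradient, move far along it and rescale. A diagonal argument then gives a sequence with $\nu\to1$ and $\varepsilon\to1$ locally uniformly. Since $\Delta_0\le C_0\varepsilon$, also $\Delta_0\to0$ in $L^2_{\rm loc}$.

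By Lemma 1 and the resolvent identity, $G_{i\omega}(y,x)$ converges to the normal Green function at $\nu=1$. The convergence is uniform on compact sets of $x$, $y$ and $\omega\ne0$, and persists for $\Delta_0+s\eta$ with $s\to0$. By (6), the squared norm of the limit is $\gtrsim1/|\omega|$ for $|\omega|\le1$, which is not integrable.

The frequencies discarded in Step 1 thus supply an extra radial kernel $J\ge0$ of compact support, with $\int J\ge C_1+1$. On any fixed ball and for large $n$, (8) holds with $L_k+C_1$ replaced by $L_{k+J}-1$.

The function $\sin(r/R)/r$ is an eigenfunction of $L_{k+J}$, with eigenvalue tending to zero as $R\to\infty$. Let $\eta$ be its restriction to $r<\pi R$, mollified. The eigenfunction is negative just outside this ball, so $(L_{k+J}-1)\eta\le-\eta/2$ everywhere for large $R$. The derivative in (8) is then strictly negative for small $s>0$, which contradicts minimality. ∎

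### 3.2 Cigar trap

From now on $\Delta$ is a ground state at field $h$. The next estimate confines the excess atoms, including their effect on the pair field.

**Proposition 5.** $\displaystyle\int\varepsilon\,m\lesssim(h+\alpha)M$.

*Proof.* Since $\Omega_h[\Delta]\le\Omega_h[\Delta_0]\le\Omega_0[\Delta_0]$,

$$\Omega_0[\Delta]-\Omega_0[\Delta_0]\le hM.\tag{10}$$

Apply Lemma 2 to both $\Delta$ and $\Delta_0$, with the reference $\Delta_1^2=(|\Delta|^2+\Delta_0^2)/2$. The terms linear in $|w|^2-1$ cancel in the sum. Because $\Omega_0[\Delta_1]\ge\Omega_0[\Delta_0]$, the operator $X$ belonging to $\Delta$ satisfies

$$\int\frac{d\omega}{4\pi}\operatorname{Tr}\varphi(X^*X)\le hM.\tag{11}$$

For $\psi$ in the range of $\Pi$,

$$X^*\Delta_1^{1/2}\sigma_x\psi=\Delta_1^{1/2}\mathcal M_1^{-*}(H_\Delta+i\omega)\psi .$$

By (3), the squared norm of this vector is at most $(h^2+\omega^2)\|\psi\|^2/|\omega|$. Let $d_1\ge\dots\ge d_{2M}$ be the eigenvalues of $\Pi\Delta_1\Pi$ on the range of $\Pi$. By min–max, the $j$th smallest eigenvalue of $XX^*$ is at most $(h^2+\omega^2)/(|\omega|d_j)$. This is at most $1/2$ when $h\le|\omega|\le d_j/4$.

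Hence (11) gives $\sum_j(d_j/4-h)_+\lesssim hM$, and so $\operatorname{Tr}\Pi\Delta_0\le\sqrt2\sum_jd_j\lesssim hM$. Lemma 4 and (1) now yield

$$\operatorname{Tr}\Pi(T+|\nu|+\alpha)=\operatorname{Tr}\Pi(\xi+2\nu_++\alpha)\lesssim(h+\alpha)M .$$

It remains to use the uncertainty principle $T+|\nu|+\alpha\gtrsim\varepsilon$ (compare [14]). To see this, take a ball of radius $c\,\varepsilon(x)^{-1/2}$ about $x$. The quadratic polynomial $\nu$ satisfies $|\nu|+\alpha\gtrsim\varepsilon(x)$ on half of it. Apply Poincaré's inequality and sum over a cover of bounded overlap. ∎

Define

$$h_*=\alpha+\mu^{1/3},\qquad\theta=\frac{h^3}{\alpha^2\mu},\qquad\delta_*=(\alpha/N)^{1/3}+\alpha^{-2}.$$

**Theorem 1 (polarization law).** *We have $N\asymp\mu^3/\alpha^2$. There is an absolute constant $A$ such that, for $h\ge Ah_*$,*

$$P\asymp(h/\mu)^{5/2}\min(1,\theta),\qquad\text{equivalently}\qquad\lambda\asymp\theta^{5/6}\min(1,\theta).$$

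*For $h\le Ah_*$ we have $\lambda^{6/11}\lesssim\delta_*$.*

*Proof.* Let $v(e)$ be the volume of $\{\varepsilon\le e\}$. By Proposition 5, half of $M$ lies where $\varepsilon\lesssim h+\alpha$. So (2) gives

$$M\lesssim(h+\alpha)^{3/2}\,v(C(h+\alpha)).$$

Conversely, minimality gives

$$hM\ge\Omega_0[\Delta]-\Omega_h[\Delta]\ge\tfrac12\operatorname{Tr}(h-|H_{\Delta_0}|)_+ .$$

Choose a maximal disjoint family of balls of radius $Ch^{-1/2}$ centred in $\{\varepsilon\le ch\}$, with $C$ large and then $c$ small. There are $\gtrsim h^{3/2}v(ch)$ of them. On each ball $|\nu|+\Delta_0\le h/4$, so each supports a bump with $\|H_{\Delta_0}\psi\|\le h\|\psi\|/2$. By min–max, $M\gtrsim h^{3/2}v(ch)$.

To compute $v$, put $s=\alpha^2\rho^2/2$. Then

$$d^3x=2\pi\alpha^{-2}ds\,dz,\qquad\nu=\mu-s-z^2/2,\qquad|\nabla V|^2=2\alpha^2s+z^2 .$$

For $Ch_*\le e\lesssim\mu$, the variable $s$ ranges over an interval of length $\asymp\min(\mu,e^3/\alpha^2)$. On average, $z$ ranges over a length $\asymp e/\sqrt\mu$. Thus $v(e)\asymp e\sqrt\mu\,\alpha^{-2}\min(1,e^3/\alpha^2\mu)$, and

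$$M\asymp h^{5/2}\sqrt\mu\,\alpha^{-2}\min(1,\theta)\qquad(h\ge Ah_*).\tag{12}$$

For smaller $h$, the upper bound holds with $h_*$ in place of $h$.

The minimal grand potential $\Xi(\mu)$ is concave, with supergradient $-N$. By (1) and (7), $\Xi\ge-C(\mu+h)^4/\alpha^2$. The trial field $\Delta=0$ gives $\Xi\le-c\mu^4/\alpha^2$. Comparing $\Xi(\mu)$ with $\Xi(2\mu)$ gives $N\lesssim\mu^3/\alpha^2$. For a small constant $c'$, comparing with $\Xi(c'\mu)$ gives the reverse bound when $h\le c'\mu$. For larger $h$, use $N\ge M$ and (12).

The claims follow, since $h_*^3/(\alpha^2\mu)\asymp\delta_*$. ∎

Let $\zeta=z/\sqrt{2\mu}$, so that the tips of the cloud are at $\zeta=\pm1$.

**Theorem 2 (horns).** *If $M>0$, then*

$$\frac1M\int|1-\zeta^2|^{1/3}\,m\lesssim\big(\lambda^{6/11}+\delta_*\big)^{1/3}.$$

*If $h\ge Ah_*$, then every interval $I$ satisfies*

$$\frac1M\int_{\zeta\in I}m\lesssim\Big(\frac{|I|}{\min(1,\lambda^{6/11})}\Big)^{2/7}.$$

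*Proof.* We have $1-\zeta^2=(s+\nu)/\mu$, and both $s$ and $|\nu|$ are at most $\varepsilon^3/\alpha^2$. By Proposition 5, the first average is $\lesssim(h+\alpha)/(\alpha^2\mu)^{1/3}$. It is also $O(1)$, because $|1-\zeta^2|\le1+|\nu|/\mu$. Theorem 1 turns these two bounds into the first claim.

For $K\ge1$, the set $\{\varepsilon\le Kh,\ \zeta\in I\}$ has volume $\lesssim Kh|I|\sqrt\mu/\alpha^2$. By (2), (12) and Proposition 5, the second average is

$$\lesssim K^{5/2}|I|/\min(1,\theta)+1/K .$$

Optimize over $K$. ∎

For $\delta_*\ll\lambda^{6/11}\ll1$, the two bounds fix the horn width at order $\lambda^{6/11}$.

If $\alpha\to\infty$, $N/\alpha\to\infty$ and $\lambda\to0$, the fraction of excess atoms outside any fixed neighbourhood of $\zeta=\pm1$ vanishes. No profile that is nonincreasing in $|z|$ behaves in this way. The LDA therefore fails for every equation of state with nonnegative spin density. This covers the window $(\alpha/N)^{5/6}\ll P\ll(\alpha/N)^{5/9}$, which the criterion of [7] admits.

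The $N=200$ results of [6] are too small to test an asymptotic law, but they are ordered by $\lambda$ as expected:

| $\alpha$ | $P$ | $\lambda$ | Radial densities at $z=0$ in [6] |
|---|---|---|---|
| 50 | up to 0.7 | up to 1.5 | matched |
| 5 | 0.2 | 1.6 | matched |
| 5 | 0.4, 0.6 | 3.1, 4.7 | not matched |

## 4. Results for large $\lambda$

On a torus of side $R$ with constant $\nu$, define the pressure

$$p_R(\nu,h)=R^{-3}\big(2\operatorname{Tr}\xi_--\min\Omega_h\big).$$

The minimum runs over all periodic pair fields, and $p_R$ is convex in $(\nu,h)$.

**Theorem 3 (LDA).** *The limit $p=\lim_{R\to\infty}p_R$ exists. Put $m_{\rm LDA}(x)=\partial_hp(\nu(x),h)$. Take any sequence of traps and ground states with $\lambda\to\infty$, and any functions $\phi$ with $|\phi|\le1$ and $\|\nabla\phi\|_\infty=o(\sqrt h)$. Then*

$$\frac1M\int\phi\,(m-m_{\rm LDA})\to0 .$$

*If also $P\to0$, the normalized axial spin density converges weakly to the uniform distribution on $-1\le\zeta\le1$.*

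The error is measured against $M$ rather than $N$. The statement thus resolves the polarized shell even when that shell holds a vanishing fraction of the atoms.

*Proof.* By Theorem 1, eventually $h\ge Ah_*$, and $\theta\to\infty$. Take units $h=1$ and fix a large $K$; constants may now depend on $K$. On the shell $|\nu|\le K+1$, both $|\nabla V|$ and the trap frequencies tend to zero, and $\varepsilon\lesssim1$. By (12), the volume of $\{a\le\nu\le b\}$ in the shell is $\lesssim(b-a)M$. Lemma 3 and (10) give

$$\int_{|\nu|\le K+1}(1+|\Delta|)^{5/2}\lesssim M.\tag{13}$$

Lemmas 1–4 and Proposition 5 hold on large tori, with the same proofs, if we take $\varepsilon=|\nu|+h$ and replace $\alpha$ by $h$. Torus minimizers therefore satisfy $\int(1+|\Delta|)^{5/2}\lesssim R^3$ for $|\nu|\le K+1$. They also have $M=0$ when $|\nu|\ge Ch$.

*Step 1: smoothing.* Choose a smooth even function $f$ with $f(E)=|E|$ for $|E|\ge1$ and $1-\kappa\le f\le1$ on $[-1,1]$. Put $\Omega^\kappa=\Omega_0-\frac12\operatorname{Tr}(f(H_\Delta)-|H_\Delta|)$. Then

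$$\Omega_h\le\Omega^\kappa\le\Omega_h+\tfrac\kappa2\operatorname{Tr}\Pi .$$

So our ground state minimizes $\Omega^\kappa$ up to $\kappa M$. On a torus, (1) shows that the two functionals differ by $O(\kappa R^3)$ for every field.

The Helffer–Sjöstrand formula [15] represents $f'(H_\Delta)$ as $\int G_E\,d\sigma(E)$. For $|E|>2$, the measure $\sigma$ is $d\omega/\pi$ on the imaginary axis. On $|E|\le2$ it integrates every negative power of $|\operatorname{Im}E|$. Lemma 1 gives, in the shell,

$$\frac{\delta\Omega^\kappa}{\delta\bar\Delta}=L\Delta+\mathcal R[\Delta],\qquad|\mathcal R|\le C_\kappa(\Delta^\sharp)^{3/2}.\tag{14}$$

Here $L=L_k$ with $k=(c_0/2\pi)r^{-4}1(r<1)$. The power $3/2$ comes from integrating the minimum in Lemma 1(c) over $\omega$.

By Lemma 1(b), changing the fields at distance $d\ge1$ from $x$ changes $\mathcal R(x)$ by at most $C_\kappa/d$. Suppose instead that $\nu$ changes by at most $a$ on $B(x,d)$. In the resolvent identity for $F_\omega$, each term contains an off-diagonal kernel, which is bounded as in Lemma 1(c). The change in $F_\omega$ is therefore of order $a\omega^{-3/2}$. It follows that $\mathcal R(x)$ changes by at most $C_\kappa/d$ plus $C_\kappa a$ times the version of $\Delta^\sharp(x)$ with radii up to $d$.

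*Step 2: cutting.* Lay down a grid of cubes $Q$ of side $R$, and select those that meet $\{|\nu|\le K\}$. Let $\chi$ vanish within distance $\sqrt R$ of their faces and equal one beyond distance $\sqrt R+1$. Choose it so that $\chi$ and $\chi'=\sqrt{1-\chi^2}$ are uniformly Lipschitz. By averaging over translations of the grid, we may assume that the collars of thickness $2\sqrt R$ carry only $O(R^{-1/2}M)$ of the integral (13).

The localization formula for $L\ge0$ gives

$$\langle\chi\Delta,L\chi\Delta\rangle+\langle\chi'\Delta,L\chi'\Delta\rangle\le\langle\Delta,L\Delta\rangle+C\int_{\rm collars}|\Delta|^2 .$$

Written first with a frequency cutoff, this estimate together with (14) also shows that finite-energy fields are locally in $H^{1/2}$. Integrate (14) along the segment from $\Delta$ to $\chi\Delta$. The maximal theorem bounds $\Delta^\sharp$ in $L^{5/2}$, so

$$\Omega^\kappa[\chi\Delta]\le\Omega^\kappa[\Delta]+C_\kappa R^{-1/2}M .$$

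The field $\chi\Delta$ consists of pieces $\Delta_Q$ and an exterior piece $\Delta_{\rm ext}$, separated by distances at least $\sqrt R$. Regard $\Delta_Q$ as a field on the torus $Q$, with $\nu$ frozen at its central value $\nu_Q$. Integrate (14) as these pieces are switched on, and use the locality bounds of Step 1:

$$\Omega^\kappa[\chi\Delta]=\Omega^\kappa[\Delta_{\rm ext}]+\sum_Q\big(\Omega_Q^\kappa[\Delta_Q]-\Omega^\kappa_Q[0]\big)+O\big(C_\kappa R^{-1/2}M\big)+o(M).\tag{15}$$

*Step 3: pasting.* Translate a minimizer on each torus so that its collar carries little of its $L^{5/2}$ norm. Cut it in the same way and insert it in place of $\Delta_Q$. Formula (15) also holds for this trial field. Put $\gamma_Q=\Omega_{h,Q}[\Delta_Q]-\min\Omega_{h,Q}\ge0$. Near-minimality of $\Delta$ gives

$$\sum_Q\gamma_Q\le\big(C\kappa+C_\kappa R^{-1/2}+o(1)\big)M.\tag{16}$$

The same cutting and pasting applies to a torus of side $R'\gg R$ in place of the trap. The untiled part, a volume fraction $O(R/R')$, is included in the collar. The normal-state energies per volume converge, so

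$$\limsup_{R'\to\infty}|p_{R'}-p_R|\le C\kappa+C_\kappa R^{-1/2}+o_R(1).$$

Thus $p$ exists, and by convexity the convergence is locally uniform. The pressure is homogeneous of degree $5/2$, so $\partial_hp(\nu,1)$ exists for all but countably many $\nu$. It vanishes for $|\nu|\ge C$.

*Step 4: the spin density.* For small $\delta>0$ define

$$u_\pm(E)=\pm\delta^{-1}\big[(1\pm\delta-|E|)_+-(1-|E|)_+\big],$$

so that $u_-\le1(|E|\le1)\le u_+$. Let $D_\pm(\nu)$ be the right and left difference quotients of $p_R(\nu,\cdot)$ at $h=1$ with step $\delta$. Using $\Delta_Q$ as a trial field at $h=1\pm\delta$ gives, on the torus,

$$\tfrac12\operatorname{Tr}u_+(H_{\Delta_Q})\le R^3D_+(\nu_Q)+\gamma_Q/\delta,\qquad \tfrac12\operatorname{Tr}u_-(H_{\Delta_Q})\ge R^3D_-(\nu_Q)-\gamma_Q/\delta .$$

These traces differ from $\frac12\int_Q\operatorname{tr}u_\pm(H_\Delta)(x,x)\,dx$ by $(o_R(1)+o(1))R^3$, uniformly in the fields. Indeed, (2) controls both the collar and the error in approximating $u_\pm$ uniformly by smooth functions. For smooth functions, the Helffer–Sjöstrand formula and Lemma 1(a,b) apply.

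Up to these errors, $\int_Qm$ lies between $R^3D_-(\nu_Q)-\gamma_Q/\delta$ and $R^3D_+(\nu_Q)+\gamma_Q/\delta$. The function $\phi$ is constant on each cube up to $o(1)$. Sum over the cubes and use (16). Take the limit along the sequence, then $R\to\infty$, then $\kappa\to0$, then $\delta\to0$. Both difference quotients converge boundedly to $\partial_hp$ for almost every $\nu$, so the selected cubes contribute $o(M)$.

Outside these cubes $m_{\rm LDA}=0$, and Proposition 5 bounds $\int m$ by $CM/K$ with an absolute $C$. Letting $K\to\infty$ proves the main claim.

Finally, in the original units,

$$n^{\rm LDA}_{1D}(z)=\frac{2\pi}{\alpha^2}\int_{-\infty}^{\mu(1-\zeta^2)}\partial_hp(\nu,h)\,d\nu .$$

This is constant for $\zeta^2\le1-Ch/\mu$ and zero for $\zeta^2\ge1+Ch/\mu$. If $P\to0$, then $h/\mu\to0$ by Theorem 1, which gives the uniform limit. ∎

## 5. Conclusion

For BdG ground states at unitarity, the effects of atom number, geometry and polarization found in [6] combine into the parameter $\lambda=P(N/\alpha)^{5/9}$. The spin density follows the LDA in every trap when $\lambda\to\infty$. In long traps with $N/\alpha\to\infty$ it collapses onto the tips when $\lambda\to0$, so the exponent $5/9$ is sharp. Above the floor $\delta_*$, the horn regime has width of order $\lambda^{6/11}$ and polarization $P\asymp h^{11/2}\alpha^{-2}\mu^{-7/2}$, in place of the LDA law $P\asymp(h/\mu)^{5/2}$.

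We have not evaluated the constants, the crossover profile at $\lambda\sim1$, or a convergence rate in Theorem 3. Nor do we decide whether the bulk pressure contains an FFLO window; the theorems hold in either case.
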